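# The Stanley depth of squarefree Veronese ideals and of powers of the maximal ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I_{n,d}\subset K[x_1,\dots,x_n]$ be the ideal generated by all squarefree monomials of degree $d$. We prove that $\operatorname{sdepth} I_{n,d}=d+\lfloor (n-d)/(d+1)\rfloor$ for all $1\le d\le n$, as conjectured by Cimpoeaş and by Keller, Shen, Streib and Young. The same method proves Cimpoeaş's conjecture that $\operatorname{sdepth}\,(x_1,\dots,x_n)^d=\lceil n/(d+1)\rceil$. As a consequence, we determine the Stanley depth of every power of a monomial complete intersection.

## 1. Introduction

Let $K$ be a field, $S=K[x_1,\dots,x_n]$ and $\mathfrak m=(x_1,\dots,x_n)$. A *Stanley decomposition* of a monomial ideal $I$ is a finite decomposition $I=\bigoplus_i u_iK[Z_i]$ as a vector space, where the $u_i$ are monomials and the $Z_i$ are sets of variables. The *Stanley depth* $\operatorname{sdepth} I$ is the maximum of $\min_i|Z_i|$ over all such decompositions.

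### Previous results

Keller, Shen, Streib and Young [14] and Cimpoeaş [4] conjectured that

$$\operatorname{sdepth} I_{n,d}=d+\left\lfloor\binom n{d+1}\Big/\binom nd\right\rfloor=d+\left\lfloor\frac{n-d}{d+1}\right\rfloor. \tag{1}$$

The upper bound is a short counting argument. The following was known about the lower bound.

- Biró, Howard, Keller, Trotter and Young [1] proved (1) for $d=1$.
- Keller, Shen, Streib and Young [14] proved (1) for $n<5d+4$. They obtained the lower bound $d+3$ for $n\ge 5d+4$.
- Ge, Lin and Shen [9] proved (1) for $n\le (d+1)\left\lfloor\frac{1+\sqrt{5+4d}}2\right\rfloor+2d$. For larger $n$ they obtained the lower bound $\left\lfloor\frac{d+\sqrt{d^2+4(n+1)}}2\right\rfloor$.

To our knowledge, these are the widest ranges in which (1) had been proved. For each $d\ge2$ they cover only finitely many $n$.

Cimpoeaş [3] also proved that $\operatorname{sdepth}\mathfrak m^d\le\lceil n/(d+1)\rceil$ and conjectured equality; see the survey [16]. The case $d=1$ is again [1].

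Both conjectured values are known to equal the standard graded Hilbert depth, by Ge, Lin and Wang [10] and by Bruns, Krattenthaler and Uliczka [2], respectively. Hilbert depth is only an upper bound for Stanley depth. Ge, Lin and Wang [11] conjectured that the two Stanley depth formulas are equivalent.

### New results

We prove both formulas in full.

**Theorem A.** For all $1\le d\le n$,
$$\operatorname{sdepth} I_{n,d}=d+\left\lfloor\frac{n-d}{d+1}\right\rfloor .$$

**Theorem B.** For all $n,d\ge1$,
$$\operatorname{sdepth}\mathfrak m^d=\left\lceil\frac n{d+1}\right\rceil .$$

The proofs are constructive and self-contained. Section 7 gives consequences for complete intersections and for the Boolean lattice.

### Method

The critical case of Theorem A is $n=(d+1)(w+1)-1$, where we need the lower bound $d+w$. Write a subset of $[n]=\{1,\dots,n\}$ as a cyclic binary word, and repeatedly cancel factors $10^w$. This cancellation is familiar from proofs of the cycle lemma [6], and on $d$-sets it recovers the block structures of [14].

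We apply it to sets of all sizes. Each set of size at least $d$ either lies in one of the intervals constructed in [14], or reduces to a subset of a possibly shorter cycle that meets every arc of $w$ elements. The main new ingredient is an interval partition of these residual families. We construct it in Sections 3 and 4 by reordering the cycle, so that the arc condition becomes a condition on subsequences of a periodic word.

## 2. Interval partitions

For finite sets $A\subseteq B$, the *interval* $[A,B]$ is $\{T:A\subseteq T\subseteq B\}$, and $B$ is its *top*. For a family $\mathcal F$ of subsets of a finite set, let $\operatorname{sd}\mathcal F$ be the largest $k$ such that $\mathcal F$ is a disjoint union of intervals whose tops have at least $k$ elements. The empty family has $\operatorname{sd}=+\infty$, whereas $\operatorname{sd}\{\varnothing\}=0$.

For families on disjoint ground sets, put
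$$\mathcal F*\mathcal G=\{T\cup U:T\in\mathcal F,\ U\in\mathcal G\}.$$
We use the following two inequalities throughout:
$$\operatorname{sd}\Big(\bigsqcup_j\mathcal F_j\Big)\ge\min_j\operatorname{sd}\mathcal F_j,\qquad \operatorname{sd}(\mathcal F*\mathcal G)\ge\operatorname{sd}\mathcal F+\operatorname{sd}\mathcal G .$$
The first is immediate. The second holds because $[A,B]*[A',B']=[A\cup A',B\cup B']$.

For a family $\mathcal F$ of subsets of $[n]$, let $M(\mathcal F)\subseteq S$ be the span of all monomials whose support belongs to $\mathcal F$. We need only the easy direction of the correspondence of Herzog, Vladoiu and Zheng [12].

**Lemma 2.1.** If $\operatorname{sd}\mathcal F\ge k$, then $M(\mathcal F)$ is a finite direct sum of spaces $uK[Z]$, with $u$ a monomial and $|Z|\ge k$.

*Proof.* We have $M([A,B])=\big(\prod_{i\in A}x_i\big)K[x_j:j\in B]$. Take the direct sum over the intervals of a partition. ∎

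## 3. Subsequences of a periodic word

Fix integers $\ell\ge2$ and $m\ge1$. Let $\lambda:[m]\to\mathbb Z_\ell$ be a *periodic labelling*, meaning that $\lambda(p)=\pi(p\bmod\ell)$ for some permutation $\pi$ of $\mathbb Z_\ell$. Such a labelling has two properties.

- **(P1)** Among any $j\ge1$ consecutive positions, each label occurs $\lfloor j/\ell\rfloor$ or $\lceil j/\ell\rceil$ times. The label of the last position occurs $\lceil j/\ell\rceil$ times.
- **(P2)** The occurrences of any two distinct labels alternate.

Let $\mathcal W$ be the family of all $T\subseteq[m]$ such that, for every $i\in\mathbb Z_\ell$, there are $p<q$ in $T$ with $\lambda(p)=i+1$ and $\lambda(q)=i$.

**Theorem 3.1.** We have
$$\operatorname{sd}\mathcal W\ge\left\lfloor\frac{m+1}{\ell}\right\rfloor+\ell-2 .$$

The *word* of a set of positions is the sequence of its labels, read in increasing order of position. A *run* is a maximal block of equal consecutive letters in this word. We write $(p,q]$ and $(p,q)$ for intervals of integers.

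We start with a two-letter lemma, which is a relative of the theorem of [1].

**Lemma 3.2.** Let $Y$ be a finite linearly ordered set whose elements are labelled alternately by $a$ and $b$, starting with either letter. Suppose that $k$ elements have label $a$. Let $\mathcal O(Y)$ be the family of nonempty subsets of $Y$ whose least element has label $a$. Then $\operatorname{sd}\mathcal O(Y)\ge k$.

*Proof.* We use induction on $|Y|$. If $k=0$, the family is empty. An initial element labelled $b$ belongs to no member of $\mathcal O(Y)$ and can be discarded. So we may assume that $Y=[y]$, that the odd numbers have label $a$, and that $k=\lceil y/2\rceil$.

Group the members with at most two runs by the last element $p$ of their first run. For each odd $p$, the resulting class is the interval
$$\big[\{p\},\ \{r\le p:r\text{ odd}\}\cup\{r\in(p,y]:r\text{ even}\}\big].$$
Its top has $\lfloor y/2\rfloor+1\ge k$ elements.

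Group the members with at least three runs by the last elements $p<q$ of their first two runs. Here $p$ is odd and $q$ is even. The resulting class is
$$\big[\{p,q\},\ \{r\le p:r\text{ odd}\}\cup\{r\in(p,q]:r\text{ even}\}\big]*\mathcal O\big((q,y]\big).$$
The top of the first factor has $q/2+1$ elements. By induction, the second factor has $\operatorname{sd}\ge k-q/2$. Thus every class has $\operatorname{sd}\ge k$. ∎

### An automaton for $\mathcal W$

A *state* is a pair $\sigma=(E,D)$ of subsets of $\mathbb Z_\ell$ such that $i,i+1\in E$ for every $i\in D$. Reading a letter $a$ changes $\sigma$ to
$$\sigma a=\begin{cases}(E\cup\{a\},\,D\cup\{a\})&\text{if }a+1\in E,\\ (E\cup\{a\},\,D)&\text{otherwise.}\end{cases}$$
The initial state is $\sigma_0=(\varnothing,\varnothing)$. A state is *accepting* if $D=\mathbb Z_\ell$.

When a word is read from $\sigma_0$, the set $E$ records the letters seen. The set $D$ records those $i$ that have been seen after an $i+1$. Hence $T\in\mathcal W$ exactly when its word takes $\sigma_0$ to an accepting state.

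Define the set of *free letters* of $\sigma=(E,D)$ by
$$F(\sigma)=\{a:\sigma a=\sigma\}=D\cup\{i\in E:i+1\notin E\}.$$
Then $F(\sigma_0)=\varnothing$, and $F(\sigma)=\mathbb Z_\ell$ if $\sigma$ is accepting. Moreover,
$$a\in F(\sigma a)\subseteq F(\sigma)\cup\{a\}. \tag{2}$$

To check (2), write $\sigma a=(E',D')$. If $a+1\in E$, then $a\in D'$. Otherwise $a\in E'$ and $a+1\notin E'$, since $\ell\ge2$. In both cases $a\in F(\sigma a)$. Now let $i\ne a$. If $i\in D'$, then $i\in D$. If $i\in E'$ and $i+1\notin E'$, then $i\in E$ and $i+1\notin E$. This proves the inclusion.

For $0\le p\le m$, define
$$\begin{aligned}
N_a(p)&=|\{q\in(p,m]:\lambda(q)=a\}|,\\
\mathcal A(\sigma,p)&=\{T\subseteq(p,m]:\text{the word of }T\text{ takes }\sigma\text{ to an accepting state}\},\\
\mathcal B(\sigma,a,p)&=\{T\in\mathcal A(\sigma,p):T\ne\varnothing,\ \lambda(\min T)=a\}.
\end{aligned}$$
Since $(\sigma a)a=\sigma a$ by (2), we have
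$$\mathcal B(\sigma,a,p)=\mathcal B(\sigma a,a,p). \tag{3}$$

**Lemma 3.3.** Let $\sigma$ be a state, $a\in F(\sigma)$ and $0\le p\le m$.

(i) $\operatorname{sd}\mathcal A(\sigma,p)\ge N_a(p)+\ell-|F(\sigma)|$.

(ii) For every letter $e$, we have $1+\operatorname{sd}\mathcal A(\sigma e,p)\ge N_a(p)+\ell-|F(\sigma)|$.

*Proof.* First we show that, for fixed $p$, statement (i) for all states and free letters implies (ii).

If $a\in F(\sigma e)$, apply (i) to $\sigma e$ and $a$, and use $|F(\sigma e)|\le|F(\sigma)|+1$. If $a\notin F(\sigma e)$, then (2) gives $|F(\sigma e)|\le|F(\sigma)|$. In this case apply (i) to $\sigma e$ and $e$, and use $1+N_e(p)\ge N_a(p)$, which follows from (P1).

Now we prove (i) by downward induction on $p$. Let $p=m$. If $\sigma$ is not accepting, the family is empty. If $\sigma$ is accepting, the claimed bound is $0$.

Let $p<m$, and put $q=p+1$ and $e=\lambda(q)$. If $e\in F(\sigma)$, then
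$$\mathcal A(\sigma,p)=[\varnothing,\{q\}]*\mathcal A(\sigma,q).$$
The bound follows from (i) at $q$, because $1+N_a(q)\ge N_a(p)$.

If $e\notin F(\sigma)$, then $e\neq a$, so $N_a(q)=N_a(p)$. We have
$$\mathcal A(\sigma,p)=\mathcal A(\sigma,q)\ \sqcup\ \big(\{\{q\}\}*\mathcal A(\sigma e,q)\big).$$
Apply (i) at $q$ to the first part and (ii) at $q$ to the second. ∎

The initial state has no free letter, so Lemma 3.3(i) does not apply to it. The next two lemmas deal with the beginning of the word.

**Lemma 3.4.** If $F(\sigma)=\{a,b\}$ with $a\ne b$, then for $0\le p\le m$,
$$\operatorname{sd}\mathcal B(\sigma,a,p)\ge N_a(p)+\ell-2 .$$

*Proof.* Let $Y$ be the set of positions in $(p,m]$ labelled $a$ or $b$. Their labels alternate by (P2), and reading either label leaves $\sigma$ unchanged.

Consider the members of $\mathcal B(\sigma,a,p)$ contained in $Y$. There are none unless $\sigma$ is accepting. If $\sigma$ is accepting, then $\ell=|F(\sigma)|=2$ and these members form $\mathcal O(Y)$. Lemma 3.2 then gives the required bound for them.

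Group the other members $T$ by $q=\min(T\setminus Y)$, and put $e=\lambda(q)$. The class belonging to $q$ is exactly
$$\mathcal O\big(Y\cap(p,q)\big)*\{\{q\}\}*\mathcal A(\sigma e,q).$$
By Lemmas 3.2 and 3.3(ii), this class has
$$\operatorname{sd}\ \ge\ \big(N_a(p)-N_a(q)\big)+\big(N_a(q)+\ell-2\big)=N_a(p)+\ell-2 .\qquad∎$$

**Lemma 3.5.** If $F(\sigma)=\{a\}$, then for $0\le p\le m$,
$$\operatorname{sd}\mathcal B(\sigma,a,p)\ge\left\lfloor\frac{m-p+1}{\ell}\right\rfloor+\ell-2 .$$

*Proof.* We use downward induction on $p$. For $p=m$ the family is empty.

The state $\sigma$ is not accepting, and $\sigma a=\sigma$. So every member of $\mathcal B(\sigma,a,p)$ has at least two runs. Group the members by the last element $q$ of the first run and the letter $e\ne a$ of the second run. Thus $q>p$ and $\lambda(q)=a$. By (3), the resulting class is exactly
$$\big[\{q\},\ \{r\in(p,q]:\lambda(r)=a\}\big]*\mathcal B(\sigma e,e,q).$$
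By (P1), the top of the first factor has $\lceil(q-p)/\ell\rceil$ elements. We claim that
$$\operatorname{sd}\mathcal B(\sigma e,e,q)\ge\left\lfloor\frac{m-q+1}{\ell}\right\rfloor+\ell-2 .$$

By (2), the set $F(\sigma e)$ is either $\{e\}$ or $\{a,e\}$. In the first case the claim is the induction hypothesis. In the second case it follows from Lemma 3.4, because $\lambda(q)\ne e$ gives
$$N_e(q)=N_e(q-1)\ge\left\lfloor\frac{m-q+1}{\ell}\right\rfloor .$$

The lemma now follows from
$$\left\lceil\frac{q-p}{\ell}\right\rceil+\left\lfloor\frac{m-q+1}{\ell}\right\rfloor\ge\left\lfloor\frac{m-p+1}{\ell}\right\rfloor .\qquad∎$$

*Proof of Theorem 3.1.* Every member of $\mathcal W$ is nonempty. Grouping by the first letter and using (3) gives
$$\mathcal W=\bigsqcup_{a\in\mathbb Z_\ell}\mathcal B(\sigma_0a,a,0).$$
By (2), $F(\sigma_0a)=\{a\}$. Apply Lemma 3.5 with $p=0$. ∎

## 4. Sets meeting every arc of a cycle

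Let $V$ be a finite cyclically ordered set and let $1\le w<|V|$. A *$w$-arc* is a set of $w$ cyclically consecutive elements. Let $\mathcal H(V,w)$ be the family of subsets of $V$ that meet every $w$-arc.

**Proposition 4.1.** Let $w\ge1$ and $\ell\ge2$.

(a) If $|V|=\ell(w+1)-1$, then $\operatorname{sd}\mathcal H(V,w)\ge w+\ell-1$.

(b) If $|V|=\ell w+1$, then $\operatorname{sd}\mathcal H(V,w)\ge w+1$.

In both cases, every member of $\mathcal H(V,w)$ has at least $\ell$ elements.

*Proof.* Cut $V$ into consecutive arcs $R_0,\dots,R_{\ell-1}$, called *rows* and indexed by $\mathbb Z_\ell$. Write $(i,s)$ for the $s$-th element of $R_i$, and give this element the label $i$. Choose the row lengths and a linear order $\prec$ on $V$ as follows.

- In case (a), the rows $R_0,\dots,R_{\ell-2}$ have length $w+1$ and $R_{\ell-1}$ has length $w$. Order the elements by increasing $s$, breaking ties in the order $i=0,1,\dots,\ell-1$.
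- In case (b), the rows $R_0,\dots,R_{\ell-2}$ have length $w$ and $R_{\ell-1}$ has length $w+1$. Order the elements by increasing $s$, breaking ties in the order $i=\ell-1,\dots,1,0$.

In both cases, $\prec$ identifies $V$ with $[m]$, where $m=|V|$, and the labelling is periodic. Also, in both cases row $i+1$ precedes row $i$ in the tie-breaking order exactly when $|R_i|=w$.

The forward distance along the cycle from $(i,s)$ to $(i+1,s')$ is $|R_i|-s+s'$. If $|R_i|=w$, this is at most $w$ exactly when $s'\le s$. If $|R_i|=w+1$, it is at most $w$ exactly when $s'<s$. Hence
$$|R_i|-s+s'\le w\quad\Longleftrightarrow\quad (i+1,s')\prec(i,s). \tag{4}$$

We claim that $\mathcal H(V,w)=\mathcal W$ under this identification.

Let $T\in\mathcal H(V,w)$. Every row contains a $w$-arc, so $T$ meets every row. In particular, $|T|\ge\ell$. The forward distance from the last element of $T\cap R_i$ to the first element of $T\cap R_{i+1}$ is at most $w$. By (4), $T\in\mathcal W$.

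Conversely, let $T\in\mathcal W$. Then $T$ meets every row. By (4), for each $i$ some element of $T\cap R_{i+1}$ lies at forward distance at most $w$ from some element of $T\cap R_i$. The same therefore holds for the first element of $T\cap R_{i+1}$ and the last element of $T\cap R_i$. Successive elements of $T$ within a row are also at distance at most $w$, since rows have length at most $w+1$. So $T$ meets every $w$-arc, which proves the claim.

Now apply Theorem 3.1. In case (a) it gives the bound $(w+1)+\ell-2$. In case (b) it gives $w+\lfloor2/\ell\rfloor+\ell-2$, which is at least $w+1$ for every $\ell\ge2$. ∎

## 5. Cancellation on the cycle

We use a simple case of Newman's diamond lemma [15]. Consider configurations, each with a positive integer *level*, and moves that lower the level by one. A configuration is *terminal* if no move applies to it.

**Lemma 5.1.** Suppose that whenever two distinct moves apply to a configuration, each still applies after the other, and both orders give the same result. Then each configuration leads to a unique terminal configuration.

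*Proof.* We use induction on the level. The statement is clear for terminal configurations. Otherwise, the result of each possible first move leads to a unique terminal configuration. The results of two different first moves have a common successor, so their terminal configurations agree. ∎

### 5.1. Sets

Put $\mathcal P_{n,d}=\{T\subseteq[n]:|T|\ge d\}$, so that $I_{n,d}=M(\mathcal P_{n,d})$. Every subset of $[n]$ carries the cyclic order inherited from $1,2,\dots,n$.

**Proposition 5.2.** If $d,w\ge1$ and $n=(d+1)(w+1)-1$, then $\operatorname{sd}\mathcal P_{n,d}\ge d+w$.

*Proof.* A configuration of level $\ell\in\{1,\dots,d+1\}$ is a pair $(V,T)$ with $T\subseteq V\subseteq[n]$ and $|V|=\ell(w+1)-1$.

No moves are allowed at level $1$. At level $\ell\ge2$, call $t\in T$ *active* if the $w$ elements following $t$ in $V$ all lie outside $T$. The *block* of $t$ is the arc formed by $t$ and these $w$ elements. The move at $t$ deletes this block from $V$ and deletes $t$ from $T$.

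*Step 1: moves commute.* Let $t\ne t'$ be active. If two arcs intersect, one contains the first element of the other. A block contains no element of $T$ except its first, so the two blocks are disjoint. Thus $|V|\ge2w+2$, which forces $\ell\ge3$. After either move the level is still at least $2$, and the other element is still active with the same block. Both orders give the same result, so Lemma 5.1 applies.

*Step 2: terminal configurations.* At level $\ell\ge2$, the configuration $(V,T)$ is terminal if and only if
$$T=\varnothing\quad\text{or}\quad T\in\mathcal H(V,w).$$
Indeed, an active element is followed by a $w$-arc that misses $T$. Conversely, if a nonempty $T$ misses a $w$-arc, the last element of $T$ before that arc is active.

*Step 3: the partition.* For $T\subseteq[n]$, the configuration $([n],T)$ has level $d+1$ and leads to a unique terminal configuration $(V,T\cap V)$. Call $(V,A)$, with $A=T\setminus V$, the *type* of $T$. Each move deletes one element of $T$. So if the terminal level is $\ell$, then
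$$|A|=d+1-\ell .$$

Fix the type $(V,A)$ of some set $T_0$, and a sequence of moves taking $([n],T_0)$ to its terminal configuration. Whether a move is legal depends only on the current ground set and on which elements of its block belong to the current subset. All blocks in our sequence lie outside $V$. Hence, for every $R\subseteq V$, the same sequence is legal for $([n],A\cup R)$ and leads to $(V,R)$. By uniqueness of the terminal configuration, the sets of type $(V,A)$ are exactly
$$\{A\cup R:\ R\subseteq V,\ (V,R)\text{ is terminal}\}.$$

Now partition $\mathcal P_{n,d}$ by type.

If $\ell=1$, then $|A|=d$ and $|V|=w$. The class is the interval $[A,A\cup V]$, whose top has $d+w$ elements.

If $\ell\ge2$, then $R=\varnothing$ gives a set of size less than $d$. By Proposition 4.1, every $R\in\mathcal H(V,w)$ gives a set of size at least $|A|+\ell>d$. So the class in $\mathcal P_{n,d}$ is exactly $\{A\}*\mathcal H(V,w)$. By Proposition 4.1(a), it has
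$$\operatorname{sd}\ \ge\ (d+1-\ell)+(w+\ell-1)=d+w .\qquad∎$$

**Example.** Let $d=w=2$ and $n=8$. For $T=\{1,2\}$ we delete $\{2,3,4\}$ and then $\{1,5,6\}$. The class of $T$ is the interval $[\{1,2\},\{1,2,7,8\}]$. For $T=\{1,4,6,8\}$ we delete $\{1,2,3\}$ and stop at level $2$. The class of this set is $\{\{1\}\}*\mathcal H(\{4,\dots,8\},2)$.

### 5.2. Monomials

**Proposition 5.3.** If $d,w\ge1$ and $n=(d+1)w+1$, then $\operatorname{sdepth}\mathfrak m^d\ge w+1$.

*Proof.* A configuration of level $\ell\in\{1,\dots,d+1\}$ is now a pair $(V,u)$. Here $V\subseteq[n]$ has $\ell w+1$ elements, and $u$ is a monomial with $\operatorname{supp}u\subseteq V$.

Again no moves are allowed at level $1$. At level $\ell\ge2$, call $t\in\operatorname{supp}u$ *active* if the $w$ elements following $t$ in $V$ all lie outside $\operatorname{supp}u$. The move at $t$ deletes these $w$ elements from $V$ and replaces $u$ by $u/x_t$. The element $t$ itself stays in $V$.

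Let $t\ne t'$ be active. As before, the arcs of $w+1$ elements starting at $t$ and at $t'$ are disjoint. Thus $\ell w+1\ge2w+2$, so $\ell\ge3$. Each move leaves the other arc and the exponents on it unchanged. The two moves therefore commute, and Lemma 5.1 applies. As in Step 2 above, a configuration $(V,u)$ of level $\ell\ge2$ is terminal exactly when $u=1$ or $\operatorname{supp}u\in\mathcal H(V,w)$.

For a monomial $u\in S$, let $(V,v)$ be the terminal configuration reached from $([n],u)$. Call $(V,g)$, with $g=u/v$, the *type* of $u$. If the terminal level is $\ell$, then $\deg g=d+1-\ell$. In particular, there are only finitely many types.

Fix a type $(V,g)$, obtained from some monomial by moves at $t_1,\dots,t_j$. Then $g=x_{t_1}\cdots x_{t_j}$. Let $v$ be any monomial supported in $V$. We claim that the same moves are legal starting from $([n],gv)$.

Just before the $i$-th move, the current monomial is $x_{t_i}\cdots x_{t_j}v$, which is divisible by $x_{t_i}$. The $w$ elements to be deleted lie outside $V$. Their exponents therefore do not depend on $v$, so they are zero, as they were for the original monomial. This proves the claim, and the sequence ends at $(V,v)$.

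It follows that the monomials of type $(V,g)$ are exactly the products $gv$ with $(V,v)$ terminal. Partition the monomials of $\mathfrak m^d$ by type.

If $\ell=1$, then $\deg g=d$. The class spans $gK[x_i:i\in V]$, and $|V|=w+1$.

If $\ell\ge2$, then $v=1$ gives a monomial of degree less than $d$. Every $v$ with $\operatorname{supp}v\in\mathcal H(V,w)$ gives a monomial of degree at least $\deg g+\ell>d$. So the class spans $g\cdot M(\mathcal H(V,w))$. By Proposition 4.1(b) and Lemma 2.1, this is a finite direct sum of spaces $uK[Z]$ with $|Z|\ge w+1$. ∎

## 6. Proofs of the main theorems

The upper bounds are known [3, 4, 14], and the reduction to the critical values of $n$ follows [14]. We include both arguments for completeness.

Note that a Stanley decomposition $I=\bigoplus_i u_iK[Z_i]$ partitions the monomials of $I$, and that every minimal monomial generator of $I$ is one of the $u_i$.

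### Proof of Theorem A

*Upper bound.* Take a Stanley decomposition of $I_{n,d}$ with all $|Z_i|\ge k$. The summand starting at a generator of degree $d$ contains at least $k-d$ squarefree monomials of degree $d+1$. Hence
$$(k-d)\binom nd\le\binom n{d+1},$$
which gives $k\le d+(n-d)/(d+1)$.

*Lower bound.* Fix $w\ge0$. We show that
$$\operatorname{sd}\mathcal P_{n,d}\ge d+w\qquad\text{whenever }d\ge0\text{ and }n\ge(d+1)w+d. \tag{5}$$
For $w=0$, use one-element intervals. For $d=0$, use the single interval $[\varnothing,[n]]$.

For $d,w\ge1$, we use induction on $n$. The case $n=(d+1)w+d$ is Proposition 5.2. For larger $n$, write
$$\mathcal P_{n,d}=\mathcal P_{n-1,d}\ \sqcup\ \big(\{\{n\}\}*\mathcal P_{n-1,d-1}\big).$$
Both $(n-1,d)$ and $(n-1,d-1)$ satisfy the hypothesis of (5). So both parts have $\operatorname{sd}\ge d+w$, which proves (5).

Now take $w=\lfloor(n-d)/(d+1)\rfloor$ and apply Lemma 2.1. ∎

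### Proof of Theorem B

*Upper bound.* Take a Stanley decomposition of $\mathfrak m^d$ with all $|Z_i|\ge k$. The summand starting at a monomial of degree $d$ contains at least $k$ monomials of degree $d+1$. Hence
$$k\binom{n+d-1}{d}\le\binom{n+d}{d+1},$$
which gives $k\le\lfloor(n+d)/(d+1)\rfloor=\lceil n/(d+1)\rceil$.

*Lower bound.* Write $\mathfrak m_n$ for the ideal $(x_1,\dots,x_n)$ of $K[x_1,\dots,x_n]$, and fix $w\ge0$. We show by induction on $n+d$ that
$$\operatorname{sdepth}\mathfrak m_n^d\ge w+1\qquad\text{whenever }d\ge0\text{ and }n\ge(d+1)w+1 .$$
For $d=0$, the ideal is the whole ring and has Stanley depth $n\ge w+1$.

Let $d\ge1$, and suppose first that $n=(d+1)w+1$. If $w=0$, the ideal is $x_1^dK[x_1]$. If $w\ge1$, apply Proposition 5.3.

For larger $n$, use the vector space decomposition
$$\mathfrak m_n^d=\mathfrak m_{n-1}^d\oplus x_n\mathfrak m_n^{d-1}$$
and apply the induction hypothesis to both summands.

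Finally, take $w=\lfloor(n-1)/(d+1)\rfloor$, for which $w+1=\lceil n/(d+1)\rceil$. ∎

## 7. Consequences

Together with [2, 10], Theorems A and B show that Stanley depth equals standard graded Hilbert depth for both families of ideals. They also give the relation between the two families anticipated in [11]:
$$\operatorname{sdepth} I_{n,d}=\operatorname{sdepth}\mathfrak m_{n-d+1}^{\,d}+d-1 .$$

### Powers of complete intersections

Shen [17] determined the Stanley depth of a monomial complete intersection, and Cimpoeaş [5] gave bounds for its powers. We obtain the exact value for every power.

**Corollary 7.1.** Let $I\subset S$ be generated by $r\ge1$ pairwise coprime nonconstant monomials $u_1,\dots,u_r$. Then for all $d\ge1$,
$$\operatorname{sdepth} I^d=n-r+\left\lceil\frac r{d+1}\right\rceil .$$

*Proof.* The *lcm-lattice* of a monomial ideal consists of the least common multiples of sets of its minimal generators, ordered by divisibility. We use the following consequence of a theorem of Ichim, Katthän and Moyano-Fernández [13, Theorem 4.5]. If nonzero proper monomial ideals $J$ and $J'$, in polynomial rings with $n$ and $n'$ variables, have isomorphic lcm-lattices, then
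$$n-\operatorname{sdepth}J=n'-\operatorname{sdepth}J'.$$

The substitution $y_i\mapsto u_i$ is injective on monomials, preserves least common multiples, and preserves and reflects divisibility. It therefore identifies the lcm-lattice of $(y_1,\dots,y_r)^d\subset K[y_1,\dots,y_r]$ with that of $I^d$. Now apply Theorem B. ∎

### Partitions of consecutive levels of the Boolean lattice

Engel [8] asked whether, for $n\ge(d+1)(k-d)+d$, there are $\binom nd$ disjoint intervals in the subsets of $[n]$ running from level $d$ to level $k$. The answer is yes. This follows from [9, 14], and was also proved by Dong and Mao [7]. Theorem A strengthens this packing result to a partition, under the same condition.

**Corollary 7.2.** Let $1\le d\le k\le n$. The family $\{T\subseteq[n]:d\le|T|\le k\}$ can be partitioned into intervals whose tops all have exactly $k$ elements if and only if $n\ge(d+1)(k-d)+d$.

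*Proof.* In such a partition, each $d$-set is the bottom of an interval containing $k-d$ sets of size $d+1$. So $(k-d)\binom nd\le\binom n{d+1}$, which is the stated inequality.

Conversely, suppose that the inequality holds. By (5), $\mathcal P_{n,d}$ has a partition into intervals $[A,B]$ with $|B|\ge k$. Whenever $|A|<k<|B|$, choose $x\in B\setminus A$ and split $[A,B]$ into $[A,B\setminus\{x\}]$ and $[A\cup\{x\},B]$. This process terminates, and then every interval has $|B|=k$ or $|A|\ge k$. Now discard all sets of size greater than $k$. An interval with $|B|=k$ is unchanged, and any other interval either disappears or becomes a single $k$-set. ∎
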